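\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vs}{\vspace{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GLp}{\mathrm{GL}_+(2,\mathbb{R})}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

\title[A short proof of the Frenkel-Kim construction]{A short proof of the three dimensional construction of the Virasoro-Bott group}
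\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Kim obtained the Virasoro-Bott group from a centrally extended group of disc diffeomorphisms, by factoring out a subgroup defined through a three dimensional Wess-Zumino term. We give a short proof of their theorem. The Gram-Schmidt process turns the Wess-Zumino term into an integral over the disc, and this exhibits their subgroup as the kernel of an explicit homomorphism. Thurston's perfectness theorem is not needed, which answers a question of theirs. We recover the Virasoro algebra and its enlargement by the Heisenberg algebra from one product of $2\times 2$ matrices. As a supplement, we express the cocycle of the factor group through the Bott-Thurston and Euler cocycles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The loop group of a compact simple simply-connected Lie group $G$ and the group $\bG=\mathrm{Diff}_+(S^1)$ both have distinguished central extensions. For the loop group, Mickelsson \cite{M87} first extends the group of maps from the disc to $G$. He then divides by the maps that are trivial on the boundary, which are lifted to the extension by a Wess-Zumino integral over the $3$-ball. For $\bG$ the classical approach is the Bott-Thurston cocycle \cite{B}, but Frenkel and Kim \cite{FK} showed that Mickelsson's scheme works here too, with Jacobian matrices in place of maps to $G$. The purpose of the present paper is to give a simple proof of their result.

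\vs

Let us recall the construction. Denote by $D$ the closed unit disc, with coordinates $z=x+\ii y=re^{\ii\varphi}$. An orientation-preserving diffeomorphism $g$ of $D$, with boundary value $\bar g\in\bG$, is \emph{asymptotically radial} if $g(re^{\ii\varphi})=r\,\bar g(e^{\ii\varphi})$ for all $r$ near $1$. Let $\cG$ be the group of those which are smoothly isotopic to the identity through asymptotically radial diffeomorphisms, and let $\cH=\{h\in\cG:\bar h=\id\}$. Write $J_g$ for the Jacobian matrix and put $\theta(g)=J_g^{-1}dJ_g$. For a fixed $c_0\in\R$, set
\begin{equation}\label{eq:gamma}
\gamma(g,h)=3c_0\int_D\tr\big(\theta(g)\wedge\theta(h^{-1})\big),\qquad\forall g,h\in\cG,
\end{equation}
and let $\widehat{\cG}=\cG\times_\gamma\R$ be the set $\cG\times\R$ with the product
\begin{equation}\label{eq:product}
(g,\alpha)(h,\alpha')=(gh,\ \alpha+\alpha'+\gamma(g,h)).
\end{equation}

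On the closed unit ball $B^3$ use the radius $\rho$ and the stereographic coordinate $z=x+\ii y$ of $S^2=\mathbb{C}\cup\{\infty\}$, with the orientation $d\rho\wedge dx\wedge dy$. Call a diffeomorphism $\bB$ of $B^3$ \emph{admissible} if
$$
\bB(\rho,z)=(\rho,B_\rho(z)),\qquad 0<\rho\le 1,
$$
where each $B_\rho\in\mathrm{Diff}_+(S^2)$ is the identity near $\infty$, and $B_\rho=B_1$ for $\rho$ near $1$. An \emph{extension} of $h\in\cH$ is an admissible $\bB$, isotopic to the identity through admissible diffeomorphisms, such that $B_1$ is $h$ on $D$ and the identity elsewhere. The \emph{Wess-Zumino term} of $h$ is
\begin{equation}\label{eq:omega0}
\omega_0(h)=c_0\int_{B^3}\tr\big(\theta(\bB)^{\wedge3}\big),
\end{equation}
where the $3\times3$ Jacobian matrix of $\bB$ is taken in the coordinates $(\rho,x,y)$. The main result of \cite{FK} can be stated as follows.

\begin{theorem}[Frenkel-Kim]\label{thm:main}\
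\begin{enumerate}
\item Restriction to the boundary gives an isomorphism $\cG/\cH\cong\bG$.
\item The function $\gamma$ is a $2$-cocycle with $\gamma(g,g^{-1})=0$, so that $\widehat\cG$ is a group.
\item Every $h\in\cH$ has an extension. The integral \eqref{eq:omega0} converges, and its value in $\R$ is independent of the extension.
\item The map $\iota(h)=(h,\omega_0(h))$ is an isomorphism of $\cH$ onto a normal subgroup of $\widehat\cG$, and $\widehat\bG=\widehat\cG/\iota(\cH)$ is a Lie group central extension of $\bG$ by $\R$.
\item The Lie algebra of $\widehat\bG$ is the central extension of $\Vect(S^1)$ by the cocycle
$$
(v\partial_\varphi,w\partial_\varphi)\longmapsto-6c_0\int_0^{2\pi}(v'w''-2vw')\,d\varphi .
$$
For $c_0\neq0$ it is the Virasoro algebra.
\end{enumerate}
\end{theorem}

Their companion result, in which more general boundary conditions produce the Heisenberg algebra, is Prop.\ref{prop:Lie} below.

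\vs

The only earlier proof known to us is the original one. There, part (3) is obtained by computing the coboundary of the Wess-Zumino term on the diffeomorphism group of the ball, and then applying a variational argument, a reduction of isotopies and a homology computation. The normality in (4) is deduced from Thurston's theorem \cite{T} that the identity component of the group of compactly supported diffeomorphisms is perfect. Frenkel and Kim ask whether perfectness can be avoided \cite[Rem.2.5]{FK}.

\vs

We replace both arguments by one observation. On the group $\GLp$ of matrices with positive determinant, one has $\tr(X^{-1}dX)^{\wedge3}=-3\,d\sigma$ for an explicit $2$-form $\sigma$. By Stokes' Theorem, $\omega_0$ is then the restriction to $\cH$ of
$$
\omega(g)=-3c_0\int_D J_g^*\sigma ,
$$
a function which involves no extension and is defined on \emph{all} of $\cG$. The difference between $\gamma$ and the coboundary of $\omega$ is the integral of a closed form pulled back from $\GLp^2$. It therefore depends only on boundary values, and is a cocycle $\bar\gamma$ of $\bG$. Parts (3) and (4) are thus summarized by the exact sequence
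$$
1\longrightarrow\cH\stackrel{\iota}{\longrightarrow}\cG\times_\gamma\R\stackrel{\Phi}{\longrightarrow}\bG\times_{\bar\gamma}\R\longrightarrow1,
\qquad\Phi(g,\alpha)=(\bar g,\ \alpha-\omega(g)).
$$
The proof occupies \S\S\ref{sec:general}--\ref{sec:Lie}. Its tools are Stokes' Theorem and the Poincar\'e Lemma, and it quotes no result of \cite{FK}.

\vs

In \cite{FK} the group $\widehat\bG$ is identified through its Lie algebra. This does not determine a central extension of $\bG$, since $\bG$ is not simply connected (cf. \cite[\S7]{S}). In \S\ref{sec:BT}, which is not needed for Thm.\ref{thm:main}, we compute $\bar\gamma$ itself and find a multiple of the Bott-Thurston cocycle plus a multiple of the Euler cocycle.

\vs

{\bf Comments.} Several ingredients are borrowed. The identity \eqref{eq:PW} is that of Polyakov and Wiegmann \cite{PW}. Combining it with a triangular decomposition to make the Wess-Zumino term local is a standard device for noncompact groups, see e.g. \cite{FWBFO}. For the principle that the boundary term of a Polyakov-Wiegmann formula is the cocycle of a central extension, see \cite{AS} and the references there. Billig \cite{Bi} pulled back gauge group cocycles along the Jacobian map. Moriyoshi \cite{Mo} (reviewed in \cite{F}) extended the Calabi invariant from boundary-trivial symplectomorphisms of the disc to a cochain whose coboundary descends to $\bG$; our use of $\omega$ has the same pattern. From \cite{FK} we keep the use of cutoff functions and of the block triangular form of $J_\bB$. The Gram-Schmidt process also appears there, to show that $H_3(\GLp)=0$. A different geometric construction of the Virasoro groups, by differential cohomology, is given in \cite{DLW}.

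\section{General criterion for a factor group to be a central extension}\label{sec:general}

By a \emph{$2$-cocycle} of a group we mean a real function $\gamma$ with $\gamma(\id,\id)=0$ and
$$
\gamma(g,h)+\gamma(gh,k)=\gamma(h,k)+\gamma(g,hk).
$$
Then \eqref{eq:product} is a group law with identity $(\id,0)$. For a real function $\omega$ on the group, we write $\delta\omega(g,h)=\omega(gh)-\omega(g)-\omega(h)$.

\begin{proposition}\label{prop:general}
Let $\cG\to\bG$, $g\mapsto\bar g$, be any surjective group homomorphism, with kernel $\cH$, and let $\gamma$ be a $2$-cocycle of $\cG$. Suppose that $\omega:\cG\to\R$ satisfies $\omega(\id)=0$ and
\begin{equation}\label{eq:descent}
\gamma(g,h)-\delta\omega(g,h)=\bar\gamma(\bar g,\bar h),\qquad\forall g,h\in\cG,
\end{equation}
for some function $\bar\gamma$ on $\bG\times\bG$. Then $\bar\gamma$ is a $2$-cocycle, the map $h\mapsto(h,\omega(h))$ embeds $\cH$ as a normal subgroup of $\cG\times_\gamma\R$, and the factor group is the central extension $\bG\times_{\bar\gamma}\R$.
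\end{proposition}

\begin{proof}
Since $\gamma-\delta\omega$ is a $2$-cocycle, so is $\bar\gamma$. Equation \eqref{eq:descent} says exactly that $\Phi(g,\alpha)=(\bar g,\alpha-\omega(g))$ is a homomorphism $\cG\times_\gamma\R\to\bG\times_{\bar\gamma}\R$. It is onto, it is the identity on the central $\R$, and its kernel is $\{(h,\omega(h)):h\in\cH\}$. The projection of this kernel to $\cH$ is an isomorphism, with inverse $h\mapsto(h,\omega(h))$.
\end{proof}

\section{$1$d$\to2$d extension of circle diffeomorphisms}\label{sec:2d}

We return to the groups of the introduction. Fix a smooth function $\xi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. A \emph{lift} of $f\in\bG$ is a smooth $F:\R\to\R$ with $f(e^{\ii\varphi})=e^{\ii F(\varphi)}$. The lifts of elements of $\bG$ are the functions with $F'>0$ and $F(\varphi+2\pi)=F(\varphi)+2\pi$, so they form a convex set.

\begin{lemma}[a global section]\label{lem:E}
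There is a smooth map $E:\bG\to\cG$ with $\overline{E(f)}=f$ and $E(\id)=\id$.
\end{lemma}

\begin{proof}
Put
$$
E(f)(re^{\ii\varphi})=r\exp\ii\big[(1-\xi(r))(\varphi+F(0))+\xi(r)F(\varphi)\big].
$$
Adding $2\pi$ to $F$ adds $2\pi$ to the bracket, so $E(f)$ is independent of the lift and depends smoothly on $f$. For each $r$ the bracket is a lift, and $E(f)$ is a rotation near $0$. Hence $E(f)$ is a diffeomorphism, and it is asymptotically radial with boundary value $f$. Clearly $E(\id)=\id$. Replacing $F(\varphi)$ by $(1-t)\varphi+tF(\varphi)$ gives an isotopy which shows that $E(f)\in\cG$.
\end{proof}

This proves Thm.\ref{thm:main}(1).

\begin{corollary}\label{cor:isotopy}
Every $h\in\cH$ is joined to the identity by a smooth isotopy $h_t$ in $\cH$.
\end{corollary}

\begin{proof}
Take an isotopy $g_t$ in $\cG$ from $\id$ to $h$, and put $h_t=g_t\circ E(\bar g_t)^{-1}$.
\end{proof}

\section{The $2$-cocycle $\gamma$ and its descent to the circle}\label{sec:gamma}

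\subsection{Differential forms on matrix groups}

For smooth maps $X,Y$ from a manifold to $\GLp$, put
$$
\eta(X)=\tr\big((X^{-1}dX)^{\wedge3}\big),\qquad P(X,Y)=\tr\big(X^{-1}dX\wedge dY\,Y^{-1}\big).
$$

\begin{lemma}[Polyakov-Wiegmann identities]
One has
\begin{align}
\eta(XY)&=\eta(X)+\eta(Y)-3\,dP(X,Y),\label{eq:PW}\\
P(X,Y)+P(XY,Z)&=P(Y,Z)+P(X,YZ).\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
Let $a=X^{-1}dX$ and $b=dY\,Y^{-1}$. Omitting wedge signs, we have $da=-a^2$, $db=b^2$ and $(XY)^{-1}d(XY)=Y^{-1}(a+b)Y$. So
$$
\eta(XY)-\eta(X)-\eta(Y)=3\tr(a^2b+ab^2)=-3\,d\tr(ab).
$$
Both sides of \eqref{eq:P} equal $P(X,Y)+P(Y,Z)+\tr(a\wedge Y\,dZ\,Z^{-1}Y^{-1})$.
\end{proof}

\begin{lemma}[a primitive of $\eta$]\label{lem:sigma}
There is a smooth $2$-form $\sigma$ on $\GLp$ whose pullbacks $\sigma(X):=X^*\sigma$ satisfy
\begin{equation}\label{eq:sigma}
\eta(X)=-3\,d\sigma(X).
\end{equation}
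\end{lemma}

\begin{proof}
By the Gram-Schmidt process, $X=QT$ uniquely and smoothly, with $Q\in\mathrm{SO}(2)$ and $T$ upper triangular with positive diagonal. We have $\eta(Q)=0$ because $\mathrm{SO}(2)$ is one dimensional. We have $\eta(T)=0$ because the diagonal entries of $(T^{-1}dT)^{\wedge3}$ are cubes of scalar $1$-forms. By \eqref{eq:PW} we may take $\sigma(X)=P(Q,T)$.
\end{proof}

\subsection{The cocycle property, and the descent}

\begin{proof}[Proof of Thm.\ref{thm:main}(2)]
The chain rule gives $J_{gh}=(J_g\circ h)J_h$. In particular $J_{h^{-1}}\circ h=J_h^{-1}$, so that $h^*\theta(h^{-1})=-dJ_h\,J_h^{-1}$. Pulling back the integrand of \eqref{eq:gamma} by $h$, we get
\begin{equation}\label{eq:gammaP}
\gamma(g,h)=-3c_0\int_DP(J_g\circ h,\,J_h).
\end{equation}
The cocycle identity is the integral of \eqref{eq:P} for $X=J_g\circ h\circ k$, $Y=J_h\circ k$, $Z=J_k$, after a change of variables by $k$ in the first term. Finally $\gamma(g,g^{-1})=0$, since $\tr(a\wedge a)=0$ for any matrix-valued $1$-form $a$.
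\end{proof}

\begin{definition}[the $1$-cochain $\omega$]\label{def:omega}
Fix any $\sigma$ satisfying \eqref{eq:sigma}, and put
$$
\omega(g)=-3c_0\int_D\sigma(J_g),\qquad\forall g\in\cG.
$$
\end{definition}

Note that $\omega(\id)=0$, as $J_{\id}$ is constant.

\begin{proposition}[descent of $\gamma$]\label{prop:descent}
Equation \eqref{eq:descent} holds with a smooth function $\bar\gamma$ on $\bG\times\bG$.
\end{proposition}

\begin{proof}
By \eqref{eq:PW} and \eqref{eq:sigma}, the $2$-form
$$
\Omega(X,Y)=P(X,Y)-\sigma(XY)+\sigma(X)+\sigma(Y)
$$
on $\GLp^2$ is closed. By \eqref{eq:gammaP} and the chain rule,
\begin{equation}\label{eq:Omega}
\gamma(g,h)-\delta\omega(g,h)=-3c_0\int_D\Omega(J_g\circ h,\,J_h).
\end{equation}
The Gram-Schmidt process identifies $\GLp$ with $S^1\times\R^3$. So the universal cover of $\GLp^2$ is $\R^8$, where $\Omega$ becomes exact. Two maps $D\to\GLp^2$ which agree on $S^1$ have lifts to $\R^8$ which agree on $S^1$. Hence, by Stokes' Theorem, $\int_D\Omega(X,Y)$ depends only on the restriction of $(X,Y)$ to $S^1$.

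Let $R(a)$ be the matrix of rotation by $a$. If $g\in\cG$ and $F$ is a lift of $\bar g$, then
\begin{equation}\label{eq:boundary}
J_g(e^{\ii\varphi})=R(F(\varphi))\,\diag(1,F'(\varphi))\,R(-\varphi),
\end{equation}
because $g$ is asymptotically radial. So the restriction of $(J_g\circ h,J_h)$ to $S^1$, and with it \eqref{eq:Omega}, depends only on $\bar g$ and $\bar h$. The resulting function $\bar\gamma(f,k)=(\gamma-\delta\omega)(E(f),E(k))$ is smooth by Lem.\ref{lem:E}.
\end{proof}

\section{$3$d$\to2$d reduction of the Wess-Zumino term}\label{sec:3d}

\begin{proposition}\label{prop:WZ}
Every $h\in\cH$ has an extension. For any extension, the integral \eqref{eq:omega0} converges and $\omega_0(h)=\omega(h)$.
\end{proposition}

The coordinates $(\rho,x,y)$ are singular at $\rho=0$ and at $z=\infty$, so we first check that this does no harm.

\begin{lemma}\label{lem:regular}
If $\bB$ is admissible, then $\mathbf{J}(\rho,z):=J_{B_\rho}(z)$ extends to a smooth map $[0,1]\times S^2\to\GLp$ which is constant on $\{0\}\times S^2$.
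\end{lemma}

\begin{proof}
For a unit vector $n\in\R^3$ we have $B_\rho(n)=\bB(\rho n)/\rho=\int_0^1\bB'(s\rho n)\,n\,ds$. So the family $B_\rho$ extends smoothly to $\rho=0$, where it is the linear map $\bB'(0)$, necessarily a rotation. By continuity, $B_\rho$ agrees with the identity to infinite order at $\infty$ for all $\rho\in[0,1]$. In particular $B_0=\id$.

In the chart $\zeta=1/z$ the map $B_\rho$ is thus $\zeta\mapsto\zeta(1+\varepsilon)$, where $\varepsilon(\rho,\zeta)$ is smooth and vanishes to infinite order along $\zeta=0$. The function $B_\rho(z)-z=-\varepsilon/(\zeta(1+\varepsilon))$ has the same two properties. Since $\partial_x,\partial_y$ extend to smooth vector fields on $S^2$, the map $\mathbf{J}$ extends smoothly by the identity matrix at $z=\infty$.
\end{proof}

\begin{proof}[Proof of Prop.\ref{prop:WZ}]
Take $h_t$ from Cor.\ref{cor:isotopy}. Each $h_t$ is the identity near $S^1$, so $h_t(z)-z$ vanishes to infinite order along $[0,1]\times S^1$, and $h_t$ extends by the identity to a smooth isotopy of $S^2$. The maps $(\rho,z)\mapsto(\rho,h_{t\xi(\rho)}(z))$ then form an admissible isotopy from the identity to an extension of $h$.

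Now let $\bB$ be any extension of $h$. In block form,
$$
J_\bB=\begin{pmatrix}1&0\\ *&\mathbf{J}\end{pmatrix},\qquad
\theta(\bB)=\begin{pmatrix}0&0\\ *&\mathbf{J}^{-1}d\mathbf{J}\end{pmatrix},
$$
so $\tr(\theta(\bB)^{\wedge3})=\eta(\mathbf{J})=-3\,d\sigma(\mathbf{J})$. By Lem.\ref{lem:regular} the integral converges and Stokes' Theorem applies on $[0,1]\times S^2$. The map $\mathbf{J}$ is constant on $\{0\}\times S^2$ and on $\{1\}\times(S^2\setminus D)$, and it equals $J_h$ on $\{1\}\times D$. Therefore
\[
\omega_0(h)=-3c_0\int_{[0,1]\times S^2}d\sigma(\mathbf{J})=-3c_0\int_D\sigma(J_h)=\omega(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:main}(3),(4)]
Part (3) follows from Prop.\ref{prop:WZ}, as $\omega(h)$ involves no extension. Since $\iota(h)=(h,\omega(h))$, Propositions \ref{prop:general} and \ref{prop:descent} show that $\iota$ is an isomorphism onto a normal subgroup, and that $\Phi$ induces
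\begin{equation}\label{eq:quotient}
\widehat\bG\cong\bG\times_{\bar\gamma}\R .
\end{equation}
The right-hand side is a Lie group because $\bar\gamma$ is smooth. Its smooth structure is that of the quotient, because $\Phi$ is smooth and has the smooth section $(f,\alpha)\mapsto(E(f),\alpha+\omega(E(f)))$.
\end{proof}

\section{The Virasoro and Heisenberg algebras}\label{sec:Lie}

\subsection{Central extension of $\Vect(S^1)\ltimes\Map(S^1,\R)$}

Let $\mathfrak{g}$ be the space of smooth vector fields on $D$ whose polar components are independent of $r$ near $S^1$. They need not be tangent to $S^1$. For $V,W\in\mathfrak{g}$ we write, near $S^1$,
$$
V=v(\varphi)\,\partial_\varphi+p(\varphi)\,\partial_r,\qquad W=w(\varphi)\,\partial_\varphi+q(\varphi)\,\partial_r,
$$
so that
\begin{equation}\label{eq:bracket}
[V,W]=(vw'-wv')\,\partial_\varphi+(vq'-wp')\,\partial_r
\end{equation}
there. Let $\mathfrak{h}\subset\mathfrak{g}$ consist of the fields vanishing near $S^1$. With $J_V$ the Jacobian matrix of the Cartesian components of $V$, put
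$$
\beta(V,W)=-6c_0\int_D\tr(dJ_V\wedge dJ_W).
$$

\begin{proposition}[generalized boundary conditions, {\cite[\S6]{FK}}]\label{prop:Lie}
The space $\mathfrak{h}$ is an ideal of the Lie algebra $\mathfrak{g}$, and $\mathfrak{g}/\mathfrak{h}\cong\Vect(S^1)\ltimes\Map(S^1,\R)$. The form $\beta$ is a $2$-cocycle of $\mathfrak{g}$ which descends to $\mathfrak{g}/\mathfrak{h}$, and
\begin{equation}\label{eq:beta}
\beta(V,W)=-6c_0\int_0^{2\pi}\big(v'w''-2vw'+3pq'+v'q'-w'p'\big)\,d\varphi .
\end{equation}
For $c_0\ne0$ the resulting central extension restricts to the Virasoro algebra over $\Vect(S^1)$ and to the Heisenberg algebra over $\Map(S^1,\R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:bracket}, $V\mapsto(v,p)$ is a homomorphism to the semidirect product, with kernel $\mathfrak{h}$. It is onto, since $\xi(r)(v\partial_\varphi+p\partial_r)\in\mathfrak{g}$.

Let $e_r,e_\varphi$ be the columns of $R(\varphi)$, so that $V=p\,e_r+rv\,e_\varphi$ near $S^1$. On $S^1$ we have $J_Ve_r=\partial_rV=v\,e_\varphi$ and $J_Ve_\varphi=\partial_\varphi V=(p'-v)e_r+(p+v')e_\varphi$. In the frame $e_r,e_\varphi$, the operator $\partial_\varphi$ acts on matrices by $A\mapsto A'+[j,A]$, where $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. So in this frame
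$$
J_V=\begin{pmatrix}0&p'-v\\ v&p+v'\end{pmatrix},\qquad
\partial_\varphi J_W=\begin{pmatrix}-q'&q''-q-2w'\\ -q&2q'+w''\end{pmatrix}.
$$
By Stokes' Theorem, $\beta(V,W)$ is $-6c_0$ times the integral over $S^1$ of
$$
\tr(J_V\,\partial_\varphi J_W)=-p'q+vq''-2vw'+(p+v')(2q'+w'').
$$
Integration by parts gives \eqref{eq:beta}. In particular $\beta$ descends to $\mathfrak{g}/\mathfrak{h}$.

We turn to the cocycle property. The term $\int2vw'=\int(vw'-wv')$ is a linear function of $[V,W]$, hence a coboundary. The rest of the integral is $\langle\lambda_V,\lambda_W\rangle$, where $\lambda_V=(v',p)$ and
$$
\langle(a,p),(b,q)\rangle=\int_{S^1}(a\,db+3p\,dq+a\,dq-b\,dp).
$$
This pairing is skew and invariant under reparametrization, hence under the action $V\cdot\lambda=v\lambda'$. By \eqref{eq:bracket}, $\lambda_{[V,W]}=V\cdot\lambda_W-W\cdot\lambda_V$. Summing over cyclic permutations of $U,V,W\in\mathfrak{g}$, we get
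$$
\sum\langle\lambda_{[V,W]},\lambda_U\rangle=\sum\big(\langle V\cdot\lambda_W,\lambda_U\rangle+\langle\lambda_W,V\cdot\lambda_U\rangle\big)=0 .
$$

Finally, on $\Vect(S^1)$ the cocycle \eqref{eq:beta} is cohomologous to $-6c_0\int v'w''$, a multiple of the Gelfand-Fuchs cocycle which defines the Virasoro algebra. On $\Map(S^1,\R)$ it is $-18c_0\int pq'$, a multiple of the Heisenberg cocycle.
\end{proof}

\begin{remark}
The three cocycles $\int v'w''$, $\int pq'$ and $\int(v'q'-w'p')$ of the semidirect product are classical, see \cite{ADKP}.
\end{remark}

\subsection{Identification of the Lie algebra of $\widehat\bG$}

\begin{proof}[Proof of Thm.\ref{thm:main}(5)]
Let $f_t,k_s$ be smooth paths through $\id\in\bG$ with velocities $v\partial_\varphi,w\partial_\varphi$. By \eqref{eq:quotient}, and with the sign convention of \cite{FK}, the Lie algebra cocycle of $\widehat\bG$ is
\begin{equation}\label{eq:derivative}
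\partial_t\partial_s\big(\bar\gamma(f_t,k_s)-\bar\gamma(k_s,f_t)\big)\big|_{t=s=0}.
\end{equation}
We evaluate it by applying \eqref{eq:descent} to $g_t=E(f_t)$ and $h_s=E(k_s)$, whose velocities $V,W\in\mathfrak{g}$ equal $v\partial_\varphi,w\partial_\varphi$ near $S^1$.

The Jacobian matrices of $g_th_s$ and of $h_sg_t$ are both $I+tJ_V+sJ_W+O(t^2+s^2)$. Since $\sigma(J)$ is quadratic in $dJ$, with coefficients smooth in $J$, the difference $\omega(g_th_s)-\omega(h_sg_t)$ is of third order in $(t,s)$. So $\delta\omega$ contributes nothing to \eqref{eq:derivative}. Next, $\theta(g_t^{\pm1})=\pm t\,dJ_V+O(t^2)$ and $\theta(h_s^{\pm1})=\pm s\,dJ_W+O(s^2)$. By \eqref{eq:gamma}, the contribution of $\gamma$ is therefore $\beta(V,W)$. Now apply Prop.\ref{prop:Lie} with $p=q=0$.
\end{proof}

The proof of Thm.\ref{thm:main} is complete.

\section{Comparison with the Bott-Thurston cocycle}\label{sec:BT}

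For $f,k\in\bG$ with lifts $F,K$, put $\tau(F)=\frac1{4\pi^2}\int_0^{2\pi}(F(\varphi)-\varphi)\,d\varphi$ and
$$
\mathrm{BT}(f,k)=\int_{S^1}\log(F'\circ K)\,d\log K',\qquad\chi(f,k)=\tau(F\circ K)-\tau(F)-\tau(K).
$$
These are the Bott-Thurston cocycle and a real Euler cocycle. The latter is independent of the lifts because $\tau(F+2\pi)=\tau(F)+1$. Extensions by linear combinations of the two are considered in \cite{Di}.

\begin{proposition}[computation of $\bar\gamma$]\label{prop:BT}
For a suitable choice of $\sigma$ in Def.\ref{def:omega}, one has
$$
\bar\gamma=-3c_0\,(\mathrm{BT}+8\pi^2\chi).
$$
\end{proposition}

\begin{proof}
For a positive matrix $\Lambda=\diag(\lambda_1,\lambda_2)$, put $N(\Lambda)=\lambda_1/\lambda_2+\lambda_2/\lambda_1=-\tr(j\Lambda j\Lambda^{-1})$. Consider maps of the form
\begin{equation}\label{eq:XY}
X=R(a)\,\Lambda\,R(-b),\qquad Y=R(b)\,M\,R(-c),
\end{equation}
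with $\Lambda,M$ positive diagonal. After conjugation by $R(-b)$, the forms $X^{-1}dX$ and $dY\,Y^{-1}$ become
$$
\Lambda^{-1}j\Lambda\,da+\Lambda^{-1}d\Lambda-j\,db\qquad\mbox{and}\qquad j\,db+dM\,M^{-1}-MjM^{-1}dc .
$$
The product of a diagonal and an antidiagonal matrix has trace zero, so
\begin{equation}\label{eq:PXY}
P(X,Y)=P(\Lambda,M)+N(\Lambda M)\,da\wedge dc-N(\Lambda)\,da\wedge db-N(M)\,db\wedge dc .
\end{equation}
As special cases, $P(\Lambda,R(-b))=0$ and $P(R(a),\Lambda R(-b))=N(\Lambda)\,da\wedge db$. Two applications of \eqref{eq:PW} then give $\eta(X)=-3\,d(N(\Lambda)\,da\wedge db)$.

Write a general element of $\GLp$ as $z\mapsto\mu z+\nu\bar z$, where $|\mu|>|\nu|$, and consider the smooth $2$-form
$$
\sigma=\frac{2\,d\arg\mu\wedge\mathrm{Im}(\bar\nu\,d\nu)}{|\mu|^2-|\nu|^2}.
$$
For $X$ as in \eqref{eq:XY} we have $\mu=\frac12(\lambda_1+\lambda_2)e^{\ii(a-b)}$ and $\nu=\frac12(\lambda_1-\lambda_2)e^{\ii(a+b)}$, whence
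$$
\sigma(X)=(N(\Lambda)-2)\,da\wedge db .
$$
Since $a,b,\lambda_1,\lambda_2$ are local coordinates on the dense set $\nu\ne0$, this $\sigma$ satisfies \eqref{eq:sigma}. With this choice \eqref{eq:PXY} becomes
\begin{equation}\label{eq:OmegaXY}
\Omega(X,Y)=P(\Lambda,M)-2\,d(a-b)\wedge d(b-c).
\end{equation}

By the proof of Prop.\ref{prop:descent}, we may compute \eqref{eq:Omega} from any maps $X,Y$ on $D$ with the boundary values prescribed by \eqref{eq:boundary}. Take \eqref{eq:XY} with $\xi=\xi(r)$ and
$$
c=\varphi,\qquad b-c=\xi\cdot(K-\varphi),\qquad a-b=\xi\cdot(F\circ K-K),
$$
$$
\Lambda=\diag\big(1,(F'\circ K)^\xi\big),\qquad M=\diag\big(1,(K')^\xi\big).
$$
Near the origin $X=Y=I$, so these maps are smooth on $D$, as are $a-b$ and $b-c$. Stokes' Theorem applied to \eqref{eq:OmegaXY} gives
$$
\int_D\Omega(X,Y)=\mathrm{BT}(f,k)-2\int_0^{2\pi}(F\circ K-K)(K'-1)\,d\varphi .
$$
The last integral is $4\pi^2\big(\tau(F)-\tau(F\circ K)+\tau(K)\big)=-4\pi^2\chi(f,k)$.
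\end{proof}

\begin{remark}[the Euler term]
On the group of lifts, which is the universal cover of $\bG$, one has $\chi=\delta\tau$. So over this cover $\widehat\bG$ becomes the Bott-Thurston extension. If $24\pi^2c_0\in\mathbb{Z}$, then $\exp(2\pi\ii\cdot24\pi^2c_0\,\tau)$ is a function on $\bG$, and the $\mathrm{U}(1)$-valued cocycles $e^{2\pi\ii\bar\gamma}$ and $e^{-6\pi\ii c_0\mathrm{BT}}$ are cohomologous on $\bG$ itself.

Over $\R$ the Euler term is not a coboundary on $\bG$. Indeed, if $\chi=\delta\kappa$, then $\tau-\kappa$ would be a homomorphism from the group of lifts to $\R$ taking the value $1$ on the translation by $2\pi$. But this translation lies in the universal cover of $\mathrm{PSL}(2,\R)$, a connected semisimple Lie group, which has no nonzero homomorphism to $\R$.
\end{remark}

\end{document}
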